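\documentclass[12pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\kk}{{\bf k}}
\newcommand{\Db}[1]{D^b(#1)}
\newcommand{\smod}{{\rm\underline{mod}\text{-}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\topp}{\operatorname{top}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{thm}[cor]{Theorem}
\theoremstyle{definition}
\newtheorem{opr}[cor]{Definition}
\newtheorem{ex}[cor]{Example}

\begin{document}

\title{A short proof that Brauer graph algebras are closed under derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antipov and Zvonareva that an algebra derived equivalent to a Brauer graph algebra is Morita equivalent to one. Generators and zero relations for it are read off from the images of the modules generated by arrows. The argument is the same in every characteristic and does not involve stably biserial algebras.
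\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field, the Brauer graph algebras are the symmetric special biserial algebras \cite{Rog,Sch}. They grew out of the theory of blocks with cyclic defect group, and their classification up to derived equivalence is known \cite{OZ}.

This paper concerns the theorem of Antipov and Zvonareva \cite{AZ2} that the class is closed under derived equivalence. For Brauer trees the theorem follows from \cite{GR,RicSt}. The general case was first deduced from \cite{Pog}, but some claims made there turned out to be false \cite{AIP}. The proof in \cite{AZ2} has two stages. First, by the combinatorial analysis in \cite{AZ1}, an algebra derived equivalent to a Brauer graph algebra is symmetric stably biserial. It therefore has the presentation of a Brauer graph algebra, except that in characteristic $2$ some relations $\gamma^2=0$ may be deformed. Second, the deformations are ruled out by means of the centre, several invariants of the Brauer graph, and the rank of a maximal torus of the outer automorphism group.

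We need neither stage. Instead we characterise Brauer graph algebras among symmetric algebras by a property which is visibly preserved by derived equivalences. Let $A$ be a self-injective algebra. A \textbf{Green family} over $A$ is a finite family $(M_\alpha)_{\alpha\in H}$ of indecomposable non-projective modules, repetitions allowed, together with a permutation $f$ of $H$, such that
\begin{enumerate}
\item[(G1)] $\Omega M_\alpha\simeq M_{f(\alpha)}$ for all $\alpha\in H$;
\item[(G2)] $\sum_{\alpha\in H}\dim\sHom_A(M_\alpha,X)\leq 2$ for every indecomposable module $X$.
\end{enumerate}
Its \textbf{size} is $|H|$.

\begin{thm}\label{ThmExist}
A Brauer graph algebra with $n$ simple modules has a Green family of size $2n$.
\end{thm}

The family consists of the modules generated by the arrows, and (G2) expresses that a string has two ends and a band has none. The main point of the paper is the converse.

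\begin{thm}\label{ThmRecognise}
If a basic self-injective algebra with $n$ simple modules has a Green family of size $2n$, then it is special biserial.
\end{thm}

To prove it we use (G2) twice. Applied to the simple modules, it forces every $M_\alpha$ to have a simple top, and (G1) then produces elements $x_\alpha$ with $x_\alpha x_{f(\alpha)}=0$. Applied to modules annihilated by all the $x_\alpha$, it shows that these elements generate the radical. Together, the two theorems give the main result of \cite{AZ2}, with no restriction on the characteristic or the Brauer graph.

\begin{cor}[{\cite[Corollary 1.3]{AZ2}}]\label{CorClosed}
Let $A$ and $B$ be finite dimensional algebras over an algebraically closed field with $\Db A\simeq\Db B$. If $A$ is Morita equivalent to a Brauer graph algebra, then so is $B$.
\end{cor}

Apart from textbook material, the proof uses three classical results, stated in Section~\ref{SecPre}. All three are also used in \cite{AZ2}. The torus rank and the graph invariants computed in \cite{AZ2} play no role here and are not reproved.

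Chen, Li, Liu and Xing recently gave two other proofs of Corollary~\ref{CorClosed}, in \cite{CLLX} and \cite[Appendix A]{LCLX}. Their results apply to more general stable equivalences, which we do not treat, and both proofs again pass through stably biserial algebras. An independent proof by Gnedin, for characteristic $2$ and for bipartite graphs, is announced in \cite{AZ2}.

Several of our ingredients have a history. The modules $M_\alpha$ and property (G1) come from Green's walk around a Brauer tree \cite{Green}, extended to graphs in \cite{Rog}, and the idea of following such modules through a stable equivalence goes back to \cite{Green,GR}. Stable maps from them to the images of simple modules are used in \cite{AZ1}, following \cite{Pog}, to bound the number of arrows. The closest precedent for (G2) is Antipov's bound $\dim\sHom(M_\alpha,X)\leq 2$ for a single $M_\alpha$ and a string module $X$ \cite{Ant}, which is recalled and extended in \cite{CLLX}. What we add is to bound the sum over the whole family and to recover the algebra from that bound.

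\section{Preliminaries}\label{SecPre}

We fix an algebraically closed field $\kk$. Algebras are finite dimensional over $\kk$, modules are finite dimensional right modules, and functors are $\kk$-linear. For a basic algebra $A$ we write $J(A)$ for the radical, fix a complete set of primitive orthogonal idempotents $e_v$, and put $P_v=e_vA$ and $S_v=\topp P_v$. An arrow $\alpha$ of a quiver $Q=(Q_0,Q_1)$ goes from $s(\alpha)$ to $t(\alpha)$, and paths are composed from left to right. We call $Q$ \textbf{$2$-regular} if exactly two arrows start and exactly two arrows end at each vertex.

The kernel of a projective cover of $M$ is denoted by $\Omega M$. If $A$ is self-injective, the stable category $\smod A$ is triangulated with shift $\Omega^{-1}$. The isomorphism classes of its indecomposable objects are those of the indecomposable non-projective modules, and $\Omega$ permutes them.

\begin{opr}\label{DefSB}
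An algebra is \textbf{special biserial} if it is isomorphic to $\kk Q/I$ with $I$ admissible, where
\begin{enumerate}
\item at most two arrows start and at most two arrows end at each vertex;
\item for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$, and at most one arrow $\gamma$ with $\gamma\alpha\notin I$.
\end{enumerate}
\end{opr}

As in \cite{AZ2}, we encode a Brauer graph by a triple $(Q,\pi,m)$. Here $Q$ is a connected $2$-regular quiver, $\pi$ is a permutation of $Q_1$ with $s(\pi(\alpha))=t(\alpha)$, and $m$ assigns a positive integer to each $\pi$-orbit. The vertices of the graph are the $\pi$-orbits, and its edges are the vertices of $Q$. For $\alpha\in Q_1$, let $\bar\alpha$ be the other arrow starting at $s(\alpha)$, and let $\ell(\alpha)$ be the size of the $\pi$-orbit of $\alpha$ times its multiplicity. Put
$$f(\alpha)=\overline{\pi(\alpha)},\qquad C_\alpha=\alpha\,\pi(\alpha)\cdots\pi^{\ell(\alpha)-1}(\alpha).$$
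Then $f$ is a permutation of $Q_1$, and the two arrows starting at $t(\alpha)$ are $\pi(\alpha)$ and $f(\alpha)$.

\begin{opr}
The \textbf{Brauer graph algebra} of $(Q,\pi,m)$ is the quotient $A$ of $\kk Q$ by the relations
$$\alpha f(\alpha)=0,\qquad C_\alpha=C_{\bar\alpha},\qquad C_\alpha\beta=0\qquad(\alpha,\beta\in Q_1).$$
\end{opr}

An arrow with $\ell(\alpha)=1$ is a loop lying in the socle. Such loops are usually deleted to make the presentation admissible, but we keep them, so that $|Q_1|=2|Q_0|$. The module $P_{s(\alpha)}$ has a basis consisting of $e_{s(\alpha)}$, the proper initial subpaths of positive length of $C_\alpha$ and of $C_{\bar\alpha}$, and the socle element $C_\alpha=C_{\bar\alpha}$. In particular,
\begin{equation}\label{EqDim}
\dim P_{s(\alpha)}=\ell(\alpha)+\ell(\bar\alpha),\qquad \dim\alpha A=\ell(\alpha).
\end{equation}

We now state the three results that we quote.

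\begin{thm}[{\cite{Rog}, \cite[Theorem 1.1]{Sch}}]\label{ThmSSB}
A basic connected algebra other than $\kk$ is a Brauer graph algebra if and only if it is symmetric and special biserial.
\end{thm}

\begin{thm}[Rickard]\label{ThmRickard}
Let $A$ be a connected symmetric algebra and let $\Db A\simeq\Db B$ as triangulated categories. Then $B$ is connected and has the same number of simple modules as $A$ \cite[Section 9]{RicMo}, $B$ is symmetric \cite[Corollary 5.3]{RicDe}, and there is a triangle equivalence $\smod A\simeq\smod B$ \cite[Theorem 2.1 and Corollary 2.2]{RicSt}.
\end{thm}

An indecomposable non-projective module over a Brauer graph algebra $A$ is a module over the string algebra $A/\soc A$, so it is a string or a band module. We only need the shape of these modules. A \textbf{reduced walk} is a walk $c_1\cdots c_l$ in $Q$ whose letters are arrows or formal inverses of arrows, with $c_{i+1}\neq c_i^{-1}$ for all $i$.

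\begin{thm}[{\cite{WW}, \cite[Section 3]{BR}}]\label{ThmStrings}
For every indecomposable non-projective module $X$ over a Brauer graph algebra, there are a reduced walk $c_1\cdots c_l$ and a vector space decomposition of one of two kinds:
\begin{enumerate}
\item (string) $X=X_0\oplus\dots\oplus X_l$, where $l\geq0$ and all $X_i$ have dimension $d=1$;
\item (band) $X=X_1\oplus\dots\oplus X_l$, where all $X_i$ have the same dimension $d$, the walk is closed, and indices are read modulo $l$, also in the condition $c_{i+1}\neq c_i^{-1}$.
\end{enumerate}
A letter $c_i=\alpha$ carries an isomorphism $X_{i-1}\to X_i$, and a letter $c_i=\alpha^{-1}$ carries an isomorphism $X_i\to X_{i-1}$. Each arrow $\alpha$ acts on $X$ as the sum of the isomorphisms carried by the letters $\alpha^{\pm1}$, extended by zero on the other summands.
\end{thm}

\section{Green families over Brauer graph algebras}

In this section we prove Theorem~\ref{ThmExist}. It rests on a dimension formula which will be needed on both sides of the equivalence, so we state that formula for any basic self-injective algebra.

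\begin{opr}
Let $B$ be a basic self-injective algebra. An \textbf{exact system} in $B$ consists of a $2$-regular quiver $Q$ whose vertices index the idempotents $e_v$, a permutation $f$ of $Q_1$ with $s(f(\alpha))=t(\alpha)$, and elements $x_\alpha\in e_{s(\alpha)}J(B)e_{t(\alpha)}$ such that for every $\alpha\in Q_1$ the sequence
\begin{equation}\label{EqExact}
0\longrightarrow x_{f(\alpha)}B\longrightarrow P_{t(\alpha)}\xrightarrow{\ x_\alpha\cdot\ }x_\alpha B\longrightarrow0
\end{equation}
is exact, the first map being the inclusion.
\end{opr}

\begin{lem}\label{LemCount}
For an exact system in $B$ and any $B$-module $X$,
$$\sum_{\alpha\in Q_1}\dim\sHom_B(x_\alpha B,X)=2\Big(\dim X-\sum_{\alpha\in Q_1}\dim Xx_\alpha\Big).$$
\end{lem}

\begin{proof}
By \eqref{EqExact}, the map $g\mapsto g(x_\alpha)$ identifies $\Hom_B(x_\alpha B,X)$ with the kernel of the surjection $Xe_{t(\alpha)}\to Xx_{f(\alpha)}$, $z\mapsto zx_{f(\alpha)}$. Since projective modules are injective, $g$ factors through a projective module if and only if it extends along the inclusion $x_\alpha B\subseteq P_{s(\alpha)}$, that is, if and only if $g(x_\alpha)\in Xx_\alpha$. Hence
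$$\dim\sHom_B(x_\alpha B,X)=\dim Xe_{t(\alpha)}-\dim Xx_{f(\alpha)}-\dim Xx_\alpha .$$
Now sum over $\alpha$, using that two arrows end at each vertex and that $f$ is a permutation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExist}]
Let $A$ be the Brauer graph algebra of $(Q,\pi,m)$, with $|Q_0|=n$. We show that the $2n$ modules $M_\alpha=\alpha A$, $\alpha\in Q_1$, form a Green family.

The kernel of the surjection $P_{t(\alpha)}\to\alpha A$ contains $f(\alpha)A$. By \eqref{EqDim} its dimension is $\ell(\pi(\alpha))+\ell(f(\alpha))-\ell(\alpha)=\ell(f(\alpha))$, so it equals $f(\alpha)A$. Thus the arrows form an exact system. Each $M_\alpha$ is a non-zero proper quotient of $P_{t(\alpha)}$, so it is indecomposable and non-projective, and (G1) holds.

Condition (G2) is trivial for projective $X$, so let $X$ be as in Theorem~\ref{ThmStrings}. The maps carried by two different letters $\alpha^{\pm1}$ have different sources and different targets, since otherwise the letters would be adjacent and mutually inverse. Hence $\dim X\alpha$ is $d$ times the number of letters $\alpha^{\pm1}$, and $\sum_\alpha\dim X\alpha=dl$. On the other hand, $\dim X=l+1$ for a string and $\dim X=dl$ for a band. By Lemma~\ref{LemCount}, the sum in (G2) is $2$ for a string and $0$ for a band.
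\end{proof}

\section{Algebras with a Green family}

In this section we prove Theorem~\ref{ThmRecognise} and deduce Corollary~\ref{CorClosed}. Until the end of the proof of the theorem, $B$ is a basic self-injective algebra with $n$ simple modules, $J=J(B)$, and $(M_\alpha)_{\alpha\in H}$ is a Green family over $B$ with permutation $f$ and $|H|=2n$.

\begin{lem}\label{LemSystem}
There is an exact system in $B$ with set of arrows $H$ and permutation $f$, such that $x_\alpha B\simeq M_\alpha$ for all $\alpha\in H$.
\end{lem}

\begin{proof}
A non-zero map $M_\alpha\to S_v$ cannot factor through a projective module. Otherwise it would lift to a surjection $M_\alpha\to P_v$, and $P_v$ would be a summand of $M_\alpha$. So $\dim\sHom_B(M_\alpha,S_v)$ is the multiplicity of $S_v$ in $\topp M_\alpha$. Applying (G2) to the $n$ simple modules gives
$$2n=|H|\leq\sum_{\alpha\in H}\dim\topp M_\alpha=\sum_v\sum_{\alpha\in H}\dim\sHom_B(M_\alpha,S_v)\leq2n .$$
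Both inequalities are therefore equalities. So each $M_\alpha$ has a simple top, say $S_{t(\alpha)}$, and each $v$ equals $t(\alpha)$ for exactly two $\alpha\in H$. Setting $s(\alpha)=t(f^{-1}(\alpha))$, we obtain a $2$-regular quiver $Q$ with $Q_1=H$ and $s(f(\alpha))=t(\alpha)$.

Choose projective covers $p_\alpha:P_{t(\alpha)}\to M_\alpha$. By (G1) there are monomorphisms $i_\alpha:M_\alpha\to P_{s(\alpha)}$ with
$$\im i_{f(\alpha)}=\ker p_\alpha\subseteq\rad P_{t(\alpha)}\qquad\text{for all }\alpha\in H.$$
The composite $i_\alpha p_\alpha:P_{t(\alpha)}\to P_{s(\alpha)}$ has image in the radical, so it is left multiplication by an element $x_\alpha\in e_{s(\alpha)}Je_{t(\alpha)}$. Its image is $x_\alpha B=\im i_\alpha\simeq M_\alpha$, and its kernel is $\ker p_\alpha=\im i_{f(\alpha)}=x_{f(\alpha)}B$. This is \eqref{EqExact}.
\end{proof}

\begin{lem}\label{LemGenerate}
The classes of the elements $x_\alpha$ span $J/J^2$.
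\end{lem}

\begin{proof}
Let $N\subseteq J$ be the two-sided ideal generated by the $x_\alpha$, and put $X=P_v/P_vN$. This module has a simple top, so it is indecomposable, and $Xx_\alpha=0$ for all $\alpha$. Lemma~\ref{LemCount} and (G2) give
$$2\dim X=\sum_{\alpha\in H}\dim\sHom_B(M_\alpha,X)\leq2 .$$
Hence $X=S_v$ for every $v$, which means that $N=J$. Finally, $B=J\oplus\bigoplus_v\kk e_v$, so $N\subseteq J^2+\sum_\alpha\kk x_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRecognise}]
By Lemma~\ref{LemGenerate} we can choose $H'\subseteq H$ so that the classes of the $x_\alpha$, $\alpha\in H'$, form a basis of $J/J^2$. Let $Q'$ be the subquiver of $Q$ with the same vertices and with set of arrows $H'$. Then $Q'$ is the Gabriel quiver of $B$, and $\alpha\mapsto x_\alpha$ defines a surjection $\kk Q'\to B$ with admissible kernel.

Condition (1) of Definition~\ref{DefSB} holds because $Q$ is $2$-regular. One of the two arrows of $Q$ starting at $t(\alpha)$ is $f(\alpha)$, and one of the two ending at $s(\alpha)$ is $f^{-1}(\alpha)$. By \eqref{EqExact} we have $x_\alpha x_{f(\alpha)}=0=x_{f^{-1}(\alpha)}x_\alpha$, which gives condition (2).
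\end{proof}

\begin{proof}[Proof of Corollary \ref{CorClosed}]
We may assume that $A$ is a Brauer graph algebra, with $n$ simple modules, and that $B$ is basic. By Theorem~\ref{ThmRickard}, the algebra $B$ is connected and symmetric, it has $n$ simple modules, and there is a triangle equivalence $F:\smod A\to\smod B$. In particular $B\neq\kk$.

The functor $F$ induces a bijection between the isomorphism classes of indecomposable non-projective modules, commutes with $\Omega$, and preserves the dimensions of stable Hom-spaces. So it takes the Green family of Theorem~\ref{ThmExist} to a Green family of size $2n$ over $B$. By Theorem~\ref{ThmRecognise} the algebra $B$ is special biserial, and by Theorem~\ref{ThmSSB} it is a Brauer graph algebra.
\end{proof}

We finish by showing, on the running example of \cite{AZ2}, why deformed relations never arise in this proof.

\begin{ex}
Let $Q$ have arrows $\alpha:1\to2$ and $\beta:2\to1$, a loop $\delta$ at $1$ and a loop $\gamma$ at $2$. Let $A$ be the Brauer graph algebra with $\pi=(\alpha\,\gamma\,\beta)(\delta)$ and $m=1$, so that $f=(\alpha\,\beta\,\delta)(\gamma)$. Deforming the relation $\gamma^2=0$ gives the symmetric algebra $B$ with arrows $\alpha,\beta,\gamma$ and relations
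$$\alpha\beta=0,\qquad \gamma^2=\beta\alpha\gamma=\gamma\beta\alpha,\qquad\alpha\gamma\beta\alpha=0 .$$
Its projective modules $P_1$ and $P_2$ have bases $\{e_1,\alpha,\alpha\gamma,\alpha\gamma\beta\}$ and $\{e_2,\beta,\beta\alpha,\gamma,\gamma\beta,\gamma^2\}$.

Suppose that $B$ is derived equivalent to $A$. Since $f$ has a fixed point, Lemma~\ref{LemSystem} provides an element $x\in e_vJ(B)e_v$ with $x^2=0$ and $2\dim xB=\dim P_v$. The condition on dimensions forces $v=2$ and $x=\lambda\gamma+\mu\beta\alpha+\nu\gamma^2$ with $\lambda\neq0$. Then $x^2=\lambda(\lambda+2\mu)\gamma^2$. In characteristic $2$ this is non-zero, so $A$ and $B$ are not derived equivalent. In any other characteristic it vanishes for $x=\gamma-\frac12\beta\alpha$, which is the substitution used in \cite{AZ2} to show that $B\simeq A$.
\end{ex}

\end{document}
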